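\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Er}{\mathrm{Er}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Mind the Remainder: Tight Bounds for the Temp Secretary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Temp Secretary Problem}, items with adversarial values arrive at uniformly random times in $[0,1]$. A selected item stays for time $\gamma$, and at most $B$ items may be present at once. Kesselheim and T\"onnis obtained the competitive ratios $1/2-O(\sqrt\gamma)$ and $1-O(1/\sqrt B)-O(\sqrt\gamma)$. We show that, for all $B$ and $\gamma$, the optimal ratio is
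\[
1-\Theta\left(\frac1{\sqrt B}+\frac{\gamma}{\sqrt{1+\eps B}}\right)\enspace,
\]
where $\eps\in(0,1]$ is the fractional part of $1/\gamma$, read as $1$ for integers. In particular, a loss of $\Omega(1/\sqrt B)$ is unavoidable however small $\gamma$ is, as Kesselheim and T\"onnis had suggested.

For $B=1$, we determine the optimal ratio up to $O(\gamma^2\log(1/\gamma))$. It exceeds $1/2$ for all small $\gamma$. For every $B$, a simple comparison-based algorithm is $\rho_B(1-3\gamma/2)$-competitive, where $\rho_B=\frac12,\frac35,\frac{17}{26},\ldots$ is given by Erlang's loss formula.

Our approach turns relative ranks into an exact Poisson process, so that the capacity constraint becomes a classical loss system. For the tight bound, we run several such systems side by side and learn how to divide the capacity among them.
\end{abstract}

\section{Introduction}

When a resource is rented out rather than sold, a bad decision blocks it only for a while. An online algorithm then faces two difficulties. It has to learn which offers are good, and it has to keep capacity free for the good offers without leaving too much of it idle. In this paper we determine how much these two difficulties cost.

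We work in the model of Fiat et al.~\cite{FGKN}. An adversary fixes values $v_1,\ldots,v_n\ge0$, and the items arrive at independent times $\tau_j$, uniform in $[0,1]$. The algorithm knows a duration $\gamma\in(0,1]$ and a capacity $B\in\mathbb N$, but not $n$. It sees the value of each item on arrival and must select or reject the item at once. A selection is feasible if every half-open interval of length $\gamma$ contains the arrival times of at most $B$ selected items.

Let $\ALG$ be the value of the algorithm's selection and $\OPT$ the value of the best feasible selection for the realized arrival times. A (randomized) algorithm is $c$-competitive if $\Ex{\ALG}\ge c\,\Ex{\OPT}$ on every instance. We write $c(B,\gamma)$ for the supremum of the achievable ratios. Throughout,
\[
T=1/\gamma,\qquad M=\lceil T\rceil,\qquad m=M-1,\qquad \eps=T-m\in(0,1]\enspace,
\]
and the constants in asymptotic notation are absolute.

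\subsection{Our Contribution}

Kesselheim and T\"onnis~\cite{KT} proved that $c(B,\gamma)$ is at least
\begin{equation}\label{eq:KT}
\frac12\left(1-\frac72\sqrt\gamma-\frac{37}2\sqrt{\frac\gamma B}-\gamma\right)
\quad\text{and}\quad
1-\frac4{\sqrt B}-\frac{41}2\sqrt{\frac\gamma B}-3\gamma-O\left(\frac1B\right)\enspace.
\end{equation}
Our main result, Theorems~\ref{thm:large} and~\ref{thm:lower} together, is that for all $B\ge1$ and $\gamma\in(0,1]$
\begin{equation}\label{eq:main}
1-c(B,\gamma)=\Theta\left(\frac1{\sqrt B}+\frac{\gamma}{\sqrt{1+\eps B}}\right)\enspace.
\end{equation}
So for every fixed $\gamma$ the optimal ratio tends to $1$ as $B$ grows, which does not follow from~\eqref{eq:KT}. Unless $\eps<\gamma^2$, the loss is $\Theta(1/\sqrt B)$. That such a loss is necessary for all $\gamma$ was suggested in~\cite[Section~5]{KT}.

The second term in~\eqref{eq:main} appears when $1/\gamma$ is just above an integer. A slot can then be used $m+1$ times instead of $m$ times, but only if it is filled almost immediately, when little is known about the values. For example, if $1/\gamma=1+1/B$, the ratio stays bounded away from $1$ as $B\to\infty$.

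For small capacities the constants matter, and we have two further results. Theorem~\ref{thm:erlang} gives a simple algorithm with ratio at least $\rho_B(1-3\gamma/2)$, where
\[
\rho_B=1-\frac{B^B/B!}{\sum_{i=0}^BB^i/i!}\ \ge\ \max\left\{\frac12,\ 1-\sqrt{\frac2{\pi B}}\right\}\enspace.
\]
This improves both bounds in~\eqref{eq:KT}. It gives $3/5-O(\gamma)$ already for $B=2$, whereas the leading terms of~\eqref{eq:KT} exceed $1/2$ only for $B>64$. For $B=1$, Theorem~\ref{thm:one} shows that
\[
c(1,\gamma)=\frac{1+\gamma}{1+\gamma\lceil1/\gamma\rceil}-O\left(\gamma^2\log\frac1\gamma\right)\qquad(\gamma\to0)\enspace.
\]
We do not determine the exact limit of $c(B,\gamma)$ as $\gamma\to0$ for fixed $B\ge2$.

\subsection{Related Work}

Fiat et al.~\cite{FGKN} introduced the problem. For $B=1$ they gave the ratio $1/2-O(\sqrt{\gamma\log(1/\gamma)})$ and the upper bound $(1+\gamma)/2$. For large $B$, the arXiv version of their paper states the ratio $1-O(\sqrt{(\log B)/B})-O(\gamma\log(1/\gamma))$. They also showed that $\OPT$ can fall short of the best $B/\gamma$ items by an $\Omega(1/\sqrt B)$ fraction. This compares two offline quantities and does not bound the competitive ratio. We know of no improvement of~\eqref{eq:KT} since~\cite{KT}.

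The case $\gamma=1$ is the multiple-choice secretary problem, for which Kleinberg~\cite{Kleinberg} established the ratio $1-\Theta(1/\sqrt B)$. We borrow his idea of learning in phases of doubling length. Our basic selection rule is a modification of the scaling rule of~\cite{KT}, which goes back to~\cite{KRTV}. One of our hard instances plays a few cheap items against an uncertain number of valuable ones, as in the lower bound for packing LPs of Agrawal et al.~\cite{AWY}.

Erlang's formula is a known guarantee for reusable resources when requests form Poisson processes with \emph{known} rates; see Levi and Radovanovi\'c~\cite{LR}. Aminian et al.~\cite{ANN} obtain the constant $\rho_B$ for stationary contention resolution, and they start from an imaginary stationary state, as we do. The Poisson structure of relative ranks is classical in the infinite secretary problem of Gianini and Samuels~\cite{GS}. We use it to carry these tools over to adversarial values.

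\section{The Temp Secretary Problem}\label{sec:basic}

From now on we rescale time, so that items arrive in $[0,T]$ and stay for one unit. We break ties by independent random labels, condition on these labels, and number the items from best to worst. The algorithm adds infinitely many \emph{dummy items} $n+1,n+2,\ldots$ of value zero with independent uniform arrival times. They rank below all real items, so this requires no knowledge of $n$. A selected dummy occupies a slot like any other item.

The relative rank of item $j$ is $r_j=|\{i\le j:\tau_i\le\tau_j\}|$. With an independent uniform $u_j\in(0,1)$, we define its \emph{level} as
\[
y_j=\frac{r_j-u_j}{\tau_j}\enspace.
\]

\begin{algorithm}[h]
\caption{Level Algorithm for capacity $b$ and rate $\theta$\label{alg:level}}
Let $S$ be a Poisson process of rate $\theta$ on $[-1,0)$, conditioned on $|S|\le b$\;
\For{every arriving item $j$}{
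  \If(\tcp*[f]{tentative selection}){$y_j\le\theta$}{
    \If(\tcp*[f]{a slot is free}){$|S\cap(\tau_j-1,\tau_j)|<b$}{
      Select $j$ and add $\tau_j$ to $S$\;
    }
  }
}
\end{algorithm}

For $b=\theta=B$, Algorithm~\ref{alg:level} differs from the rule of~\cite{KT} in three ways. The rank cutoff is rounded randomly, dummies take up space, and some slots are blocked at the start. These changes allow us to compute its performance exactly.

\subsection{Analysis Preliminaries}

Let $\ALG_k$ be the expected number of selected items in $[k]=\{1,\ldots,k\}$, and let $\OPT_k$ be the expected size of a largest feasible subset of $[k]$. Every set $S$ has value $\sum_{k\le n}(v_k-v_{k+1})|S\cap[k]|$. Hence an algorithm is $c$-competitive if $\ALG_k\ge c\,\OPT_k$ for all $k$.

Let $N_k(t)$ be the number of items in $[k]$ that arrive by time $t$, and put
\[
g_k(t,\theta)=\Ex{\min\{N_k(t)/t,\ \theta\}}\enspace.
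\]
A \emph{threshold} is a bounded process $h(t)\ge0$ that is predictable from the pairs $(\tau_i,y_i)$ with $\tau_i<t$ and from independent random choices. The next lemma is proved in Appendix~\ref{app:levels}.

\begin{lemma}\label{lem:levels}
Let $h$ be a threshold, and suppose that exactly the items with $y_j\le h(\tau_j)$ are selected. Then
\[
\ALG_k=\Ex{\int_0^Tg_k(t,h(t))\,dt}\enspace,
\]
and the expected number of all selections, dummies included, is $\Ex{\int_0^Th(t)\,dt}$. If $h$ is deterministic, the selection times form a Poisson process of rate $h(t)$.
\end{lemma}

Write $\Er(b,\theta)=\frac{\theta^b/b!}{\sum_{i=0}^b\theta^i/i!}$, so that $\rho_B=1-\Er(B,B)$. We use the classical description of the stationary loss system.

\begin{lemma}[see~\cite{Sevastyanov,Takacs}]\label{lem:erlang}
Requests arrive as a Poisson process of rate $\theta$. Each takes one of $b$ slots for one time unit if a slot is free, and is lost otherwise. Suppose that the requests present at time $0$ arrived at the points of an independent Poisson process of rate $\theta$ on $[-1,0)$, conditioned on having at most $b$ points. Then, at each time $t\ge0$, all slots are taken with probability $\Er(b,\theta)$.
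\end{lemma}

The tentative selections of Algorithm~\ref{alg:level} are Poisson by Lemma~\ref{lem:levels}. Its actual threshold is $\theta$ when a slot is free and $0$ otherwise. The two lemmas therefore give
\begin{equation}\label{eq:exact}
\ALG_k=(1-\Er(b,\theta))\int_0^Tg_k(t,\theta)\,dt\enspace.
\end{equation}
We also need the bounds
\begin{equation}\label{eq:Er}
\Er(b,b)\le\min\left\{\frac12,\sqrt{\frac2{\pi b}}\right\}\qquad\text{and}\qquad\Er(b,b-K)\le\frac1K\quad(0<K\le b)\enspace.
\end{equation}
A Poisson variable with mean $b$ takes the values $b-1$ and $b$ with equal probability, which is at most $1/\sqrt{2\pi b}$, and its median is $b$. This gives the first bound. For the second, write $1/\Er(b,\theta)=\sum_{i=0}^bb(b-1)\cdots(b-i+1)/\theta^i$. For $\theta=b-K$, all terms with $i\le K$ are at least $1$. The same formula shows that $\Er$ is increasing in $\theta$.

\subsection{General Analysis}

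\begin{theorem}\label{thm:erlang}
With $b=\theta=B$, Algorithm~\ref{alg:level} has competitive ratio at least
\[
\rho_B\,\frac{T-1/2}{M}\ \ge\ \rho_B\left(1-\frac32\gamma\right)\enspace.
\]
\end{theorem}

We compare with the best $B$ items of each unit window, rather than with the best $BM$ items overall. This benchmark suffers from random fluctuations too, and after time $1$ they are at least as costly as the algorithm's sampling error.

\begin{lemma}\label{lem:jensen}
For all $t\in(0,T]$ and $\theta\ge0$, we have $g_k(t,\theta)\ge g_k(1,\theta)$ if $t\ge1$, and $g_k(t,B)\ge t\,g_k(1,B)$ if $t<1$.
\end{lemma}

\begin{proof}
For $t\ge1$ we have $\Ex{N_k(1)\mid N_k(t)}=N_k(t)/t$, and Jensen's inequality applies. For $t<1$, mark the best $\min\{N_k(1),B\}$ items that arrive by time $1$. Each has arrived by time $t$ with probability $t$. So $g_k(t,B)\ge\Ex{\min\{N_k(t),B\}}\ge t\,g_k(1,B)$.
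\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:erlang}]
Cutting the horizon into $M$ intervals of length at most $1$ shows $\OPT_k\le Mg_k(1,B)$. By~\eqref{eq:exact} and Lemma~\ref{lem:jensen}, $\ALG_k\ge\rho_B(T-1/2)g_k(1,B)$. Finally, $(T-1/2)/M\ge1-3/(2M)\ge1-3\gamma/2$.
\end{proof}

\section{The Temp Secretary Problem with Large Capacities}\label{sec:large}

We now remove as much of the $O(\gamma)$ loss as is possible.

\begin{theorem}\label{thm:large}
For all $B$ and $\gamma$, there is an algorithm with competitive ratio
\[
1-O\left(\frac1{\sqrt B}+\frac\gamma{\sqrt{1+\eps B}}\right)\enspace.
\]
If $1/\gamma$ is an integer, the ratio $1-9/\sqrt B$ is achievable.
\end{theorem}

The idea is to sort the items by their arrival time modulo $1$ and to give each class its own slots. Every class then sees a horizon of integer length.

\subsection{Pools}

A \emph{pool} is given by an interval $J\subseteq[0,1)$, a union $D\subseteq[0,T]$ of $q$ consecutive integer translates of $J$, a capacity $b$, and a slack $K$. It glues the translates together and rescales each to length $1$. It then runs Algorithm~\ref{alg:level} with capacity $b$ and rate $b-K$ on the items that arrive in $D$, computing ranks among these items only. A unit interval of real time corresponds to an interval of length at most $1$ in glued time, so the pool selects at most $b$ items in it.

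\begin{lemma}\label{lem:pool}
Fix $K\ge1$, and let the integer $b\ge K$ be determined by the arrivals before $D$ begins. Put $\lambda=k|J|/T$. The expected number of items in $[k]$ that arrive in $D$ but are not selected by the pool is at most
\[
q\left(\frac{7\lambda}K+\Ex{(\lambda+2K-b)^+}\right)\enspace.
\]
\end{lemma}

\begin{proof}
Let $N(u)$ count the items of $[k]$ that arrive in $D$ by glued time $u$. It is binomial with mean $\lambda u$. Condition on the arrivals before $D$ and on the set of items arriving in $D$. This fixes $b$ and leaves the times in $D$ independent and uniform, so~\eqref{eq:exact} applies. By~\eqref{eq:Er} and averaging, the expected number of items of $[k]$ selected by the pool is at least
\[
\left(1-\frac1K\right)\int_0^q\Ex{\min\{N(u)/u,\ b-K\}}du\enspace.
\]
The expected number that arrive in $D$ is $q\lambda$. The difference is at most
\[
\frac{q\lambda}K+\int_0^q\Ex{(N(u)/u-\lambda-K)^+}du+q\,\Ex{(\lambda+2K-b)^+}\enspace.
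\]
A moment calculation in Appendix~\ref{app:pool} bounds the integral by $6\lambda/K$.
\end{proof}

\subsection{A Periodic Relaxation}

Suppose that $\eps<1$, so that $m\ge1$. The horizon consists of $n_0=m+1$ translates of $I_0=[0,\eps)$ and $n_1=m$ translates of $I_1=[\eps,1)$. An item has \emph{type} $\sigma\in\{0,1\}$ if it arrives in a translate of $I_\sigma$. This happens with probability $n_\sigma|I_\sigma|/T$.

For every item $j$ and every $\sigma$, create an \emph{entry} $e=(j,\sigma)$ with weight $w_e=|I_\sigma|$ and score $s_e=n_\sigma v_j$. Sort the entries by decreasing score, breaking ties by $j$ and then by $\sigma$. Let $P$ be the shortest prefix of weight at least $BT$. An item $j$ of type $\sigma$ is \emph{ideal} if $(j,\sigma)\in P$. The expected value of all ideal items is
\[
\Phi=\frac1T\sum_{e\in P}w_es_e\enspace.
\]

\begin{lemma}\label{lem:relax}
$\Ex{\OPT}\le\Phi$.
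\end{lemma}

\begin{proof}
Suppose a feasible set has $x_i$ items in $i+I_0$ and $x'_i$ items in $i+I_1$. For $0\le i<m$, we have $x_i+x_i'\le B$ and $x_i'+x_{i+1}\le B$. Summing these inequalities with multipliers $m-i$ and $i+1$ gives
\[
\frac1{n_0}\sum_ix_i+\frac1{n_1}\sum_ix_i'\le B\enspace.
\]
Let $p$ be the last score in $P$ and $\sigma(j)$ the type of $j$. Then $\OPT\le pB+\sum_j(v_j-p/n_{\sigma(j)})^+$. Taking expectations, $\Ex{\OPT}\le pB+\frac1T\sum_{e\in P}w_e(s_e-p)\le\Phi$.
\end{proof}

Fix $\sigma$. The entries of type $\sigma$ in $P$ are $(1,\sigma),\ldots,(k_\sigma,\sigma)$ for some $k_\sigma\ge0$. Put $d_k=v_k-v_{k+1}$ for $k<k_\sigma$, $d_{k_\sigma}=v_{k_\sigma}$, and $\lambda_k=k|I_\sigma|/T$. Define
\[
F_\sigma(z)=\sum_{k\le k_\sigma}d_k(\lambda_k-z)^+\enspace.
\]
This function is nonnegative and convex. Its value at $0$ is the expected value of the ideal items in one translate of $I_\sigma$, so $F_\sigma(0)\le\Phi/m$.

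Consider a pool with $J\subseteq I_\sigma$, $|J|=\varphi|I_\sigma|$, slack $K\ge1$ and capacity $\lfloor\varphi z+3K\rfloor$, where $z\ge0$ is determined before the pool starts. Summing Lemma~\ref{lem:pool} with weights $d_k$ shows that the ideal items missed by the pool have expected value at most
\begin{equation}\label{eq:poolvalue}
q\varphi\left(\frac{7\Phi}{Km}+\Ex{F_\sigma(z)}\right)\enspace.
\end{equation}

\subsection{Learning the Split}

Let $t\le1$ be such that $\eta=\eta(t):=1/\sqrt{Bt}\le1/16$. Sort the entries of the items that arrived before $t$, and take the prefix of weight exactly $Bt$, splitting the last entry if necessary. Let $t\,b_\sigma(t)$ be the weight of type $\sigma$ in this prefix, and set
\[
z_\sigma(t)=(1-8\eta)(b_\sigma(t)+\eta B)\enspace.
\]
The additive term protects a type that needs only a few slots, but needs them for very valuable items. Since $b_0(t)+b_1(t)=B$,
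\begin{equation}\label{eq:budget}
z_0(t)+z_1(t)+6\eta B\le B\enspace.
\end{equation}

\begin{lemma}\label{lem:estimate}
$\Ex{F_\sigma(z_\sigma(t))}\le15\eta\,\Phi/m$.
\end{lemma}

\begin{proof}
For $k\le k_\sigma$, let $Q_k\subseteq P$ be the prefix that ends with $(k,\sigma)$, and let $\zeta_kT$ be its weight. Then $\zeta_k\le B+1$. Let $tZ$ be the weight of the entries in $Q_k$ whose items arrived before $t$, and let $tY$ be the part of this weight that has type $\sigma$. Then $\Ex Z=\zeta_k$ and $\Ex Y=\lambda_k$. Each item contributes weight at most $1$, so the variances are at most $\zeta_k/t$ and $\lambda_k/t$.

The prefix used for $b_\sigma(t)$ omits weight $t(Z-B)^+$ of these entries, so $b_\sigma(t)\ge Y-(Z-B)^+$. As $b_\sigma(t)\ge0$,
\[
(\lambda_k-b_\sigma(t)-\eta B)^+\le(\lambda_k-Y-\eta B)^++\min\left\{\lambda_k\mathbf 1_{Z>B},\ (Z-B)^+\right\}\enspace.
\]
By $(x-a)^+\le x^2/(4a)$, the first term has expectation at most $\lambda_k/(4t\eta B)=\eta\lambda_k/4$. If $\zeta_k\le B/2$, Chebyshev's inequality bounds the expectation of the second term by $2\eta^2\lambda_k$. Otherwise we bound it by $1+\sqrt{(B+1)/t}\le3\eta B$.

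Let $k'$ be the first index with $\zeta_{k'}>B/2$, if there is one. All scores in $Q_{k'}$ are at least $mv_{k'}$, so $\sum_{k\ge k'}d_k=v_{k'}\le2\Phi/(mB)$. Summing with weights $d_k$ gives
\[
\Ex{F_\sigma(b_\sigma(t)+\eta B)}\le\left(\frac\eta4+2\eta^2\right)F_\sigma(0)+\frac{6\eta\Phi}m\le\frac{7\eta\Phi}m\enspace.
\]
By convexity, the factor $1-8\eta$ adds at most $8\eta F_\sigma(0)$.
\end{proof}

Assume now that $\eps B\ge512$. Let $t_i=2^{-i}\eps$ and $\eta_i=\eta(t_i)=2^{i/2}/\sqrt{\eps B}$. Let $i^*\ge1$ be the largest $i$ with $\eta_i\le1/16$, and put $K_i=2^{-i}\eta_iB$. Note that $K_i\ge1/\eta_i$ and $2^{-i^*}<512/(\eps B)$. Sums over $i$ below range from $1$ to $i^*$.

Algorithm~\ref{alg:split} simulates two systems of pools. Each pool uses all translates of its interval within the period in which its system is active. It keeps track of its own selections, whether or not they are carried out.

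\begin{algorithm}[h]
\caption{Splitting Algorithm for $\eps<1$ and $\eps B\ge512$\label{alg:split}}
\emph{First system}, active on $[0,2)\cap[0,T]$:\\
\quad for each $i\le i^*$, a pool on $[t_i,2t_i)$ with slack $K_i$ and capacity $\lfloor2^{-i}z_0(t_i)+3K_i\rfloor$\;
\quad a pool on $I_1$ with slack $K=\sum_iK_i$ and capacity $\lfloor\sum_i2^{-i}z_1(t_i)+3K\rfloor$\;
\emph{Second system}, active on $[1,T]$:\\
\quad for each $\sigma$, a pool on $I_\sigma$ with slack $\sqrt B$ and capacity $\lfloor z_\sigma(1)+3\sqrt B\rfloor$\;
\For{every arriving item $j$}{
  Select $j$ if every system that is active at time $\tau_j$ selects it\;
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Suppose first that $T$ is an integer. Use one pool with $J=[0,1)$, $q=T$, $b=B$ and $K=\sqrt B$. We may assume $B\ge4$. For $k\le BT$ we have $\lambda\le B$, and hence $(\lambda+2\sqrt B-B)^+\le2\lambda/\sqrt B$. Lemma~\ref{lem:pool} gives $\ALG_k\ge(1-9/\sqrt B)k$. This suffices, since $\OPT_k\le\min\{k,BT\}$ and $\ALG_k$ is nondecreasing in $k$.

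If $\eps B<512$, the claim follows from Theorem~\ref{thm:erlang}. In the remaining case we use Algorithm~\ref{alg:split}. Each capacity is known when its pool starts. By~\eqref{eq:budget}, the capacities within each system add up to at most $B$. Every unit interval of the horizon lies in the active period of one system, so the selection is feasible.

An ideal item is lost only if an active system misses it. We bound the expected value of such items in units of $\Phi/m$, using~\eqref{eq:poolvalue} and Lemma~\ref{lem:estimate}. In the first system, all pools have $q\le2$.
\begin{itemize}
\item The pool on $[t_i,2t_i)$ has $\varphi=2^{-i}$ and loses at most $44\cdot2^{-i}\eta_i$.
\item The two uncovered translates of $[0,t_{i^*})$ lose at most $2\cdot2^{-i^*}$.
\item For the pool on $I_1$, we have $1/K\le\eta_1$, and convexity gives
\[
F_1\Big(\sum_i2^{-i}z_1(t_i)\Big)\le\sum_i2^{-i}F_1(z_1(t_i))+2^{-i^*}F_1(0)\enspace.
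\]
So it loses at most $2(7\eta_1+15\sum_i2^{-i}\eta_i+2^{-i^*})$.
\end{itemize}
These terms add up to $O(1/\sqrt{\eps B})$. Each pool of the second system has $q\le m$ and loses at most $22m/\sqrt B$. Since $1/m\le2\gamma$,
\[
\Ex{\ALG}\ge\left(1-O\left(\frac1{\sqrt B}+\frac\gamma{\sqrt{\eps B}}\right)\right)\Phi\enspace,
\]
and Lemma~\ref{lem:relax} completes the proof.
\end{proof}

\section{The Temp Secretary Problem with Capacity One}\label{sec:one}

For a single slot, we can identify the first-order term in $\gamma$. Let $c^*=(T+1)/(T+M)$, and note that $\frac12+\frac\gamma6\le c^*\le\frac12+\frac\gamma2$.

\begin{theorem}\label{thm:one}
As $\gamma\to0$, we have $c^*-O(\gamma^2\log(1/\gamma))\le c(1,\gamma)\le c^*$.
\end{theorem}

The upper bound is the argument of Fiat et al.~\cite{FGKN}. We keep track of the ceiling and allow any $B$.

\begin{lemma}\label{lem:two}
$c(B,\gamma)\le B(T+1)/(T+BM)$.
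\end{lemma}

\begin{proof}
Run a $c$-competitive algorithm on $n$ items of value $1$. Let $N$ be the expected number of selections, and let $F$ be the expected amount of time in $[0,T]$ during which a slot is free. At most $B$ selected items stay beyond $T$, so $N-B\le BT-F$. Since $m<T$, we have $\Ex{\OPT}\to BM$ as $n\to\infty$, and thus $N\ge cBM-o(1)$.

Now add one item of arbitrarily large value. It is selected with probability at most $F/T$, so $F\ge cT$. Together, $c(T+BM)\le B(T+1)$.
\end{proof}

To approach this bound, the algorithm has to be occupied at the start, when it knows little, and it has to make its last selection just before the end. Between the two extreme instances in Lemma~\ref{lem:two}, the following bound provides some room.

\begin{lemma}\label{lem:optk}
For $B=1$, we have $\OPT_k\le k(T+1)/(T+k-1)$.
\end{lemma}

\begin{proof}
Selecting whenever the slot is free yields a largest feasible subset of $[k]$. An item is selected if and only if it arrives while the slot is free in the run on the other $k-1$ items. The expected free time in that run is at most $T+1-\OPT_{k-1}$. So $\OPT_k\le\frac kT(T+1-\OPT_{k-1})$. Deleting a random item shows $\OPT_{k-1}\ge\frac{k-1}k\OPT_k$. Substitute and rearrange.
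\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $T$ be large, $\kappa=120$, $H=T/(2\kappa)$ and $s=4(\ln T)/H$. For $\theta\in[1/2,2]$, define
\[
\ell(t)=\begin{cases}
0&\text{on }[0,s),\\
H&\text{on }[s,2s)\text{ and on }[T-s,T],\\
\theta&\text{on }[2s,T-1),\\
2\kappa/T&\text{on }[T-1,T-s).
\end{cases}
\]
The algorithm starts with a free slot. It selects $j$ if $y_j\le\ell(\tau_j)$ and the slot is free. By Lemma~\ref{lem:levels}, the tentative selections are Poisson with rate $\ell(t)$. Let $f(t)$ be the probability that the slot is free at time $t$, let $F=\int_0^Tf$, and let $N$ be the expected number of selections. Then $\ALG_k=\int_0^Tf(t)g_k(t,\ell(t))\,dt$ and
\begin{equation}\label{eq:overhang}
N+F=T+\Ex R\enspace,
\end{equation}
where $R\in[0,1]$ is the time for which the last selected item stays beyond $T$.

\emph{Choice of $\theta$.} The time outside $[2s,T-1)$ has length at most $2$ and contains at most two selections. So $|N-\theta F|\le4$, and $|(1+\theta)F-T|\le5$ by~\eqref{eq:overhang}. As $F$ is continuous in $\theta$, we can choose $\theta$ such that $F=c^*T$. This $\theta$ satisfies $\theta\ge1-12/T$. With $\lambda=k/T$, Lemma~\ref{lem:jensen} then gives
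\begin{equation}\label{eq:middle}
g_k(t,\theta)\ge g_k(1,\theta)\ge(1-12/T)(1-e^{-\lambda})\qquad(t\ge1)\enspace.
\end{equation}
We show that $\ALG_k\ge(c^*-O(s/T))\OPT_k$ in three ranges of $k$.

\emph{Case $k\le\kappa$.} For $t\ge2\kappa$ we have $t\ell(t)\ge k$, so $g_k(t,\ell(t))=\lambda$. For $1\le t<2\kappa$, \eqref{eq:middle} gives $g_k(t,\ell(t))\ge\lambda(1-O(1/T))$. On $[2s,1]$ we have $f(t)\le e^{-Hs}=T^{-4}$. Therefore
\[
\ALG_k\ge\lambda(F-2s-O(1/T))=k(c^*-O(s/T))\enspace.
\]

\emph{Case $\kappa<k\le T^2/\kappa$.} Integrating~\eqref{eq:middle} over $[1,T-1)$ and using $F\ge T/2$, we get
\[
\ALG_k\ge(F-2)(1-12/T)(1-e^{-\lambda})\ge c^*T(1-16/T)(1-e^{-\lambda})\enspace.
\]
Lemma~\ref{lem:optk} implies $\OPT_k\le\frac{T+1}{T-1}\cdot\frac{T\lambda}{1+\lambda}$. Moreover,
\[
\frac{(1-e^{-\lambda})(1+\lambda)}\lambda=1+\frac{1-(1+\lambda)e^{-\lambda}}\lambda\ge1+\frac16\min\left\{\lambda,\frac1\lambda\right\}\ge1+\frac{20}T\enspace.
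\]
Hence $\ALG_k/\OPT_k\ge c^*(1-18/T)(1+20/T)\ge c^*$.

\emph{Case $k>T^2/\kappa$.} Suppose there is no tentative selection in $[T-1-s,T-s)$ and at least one in $[T-s,T]$. Then $R\ge1-s$. This event fails with probability at most $2s+2\kappa/T+T^{-4}=O(s)$. So~\eqref{eq:overhang} gives $N\ge T+1-c^*T-O(s)=c^*M-O(s)$. Since $\lambda\ge2H$ and $\ell\le H$, Lemma~\ref{lem:levels} and a Chernoff bound yield
\[
N-\ALG_k\le\int_s^TH\cdot\Pr{N_k(t)<Ht}dt\le\int_s^\infty He^{-Ht/4}dt=\frac4T\enspace.
\]
As $\OPT_k\le M$, the claim follows in this case too. Finally, $s/T=O(\gamma^2\log(1/\gamma))$.
\end{proof}

\section{Impossibility Results}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For all $B$ and $\gamma$,
\[
1-c(B,\gamma)=\Omega\left(\frac1{\sqrt B}+\frac\gamma{\sqrt{1+\eps B}}\right)\enspace.
\]
\end{theorem}

We treat the two terms separately. A $c$-competitive algorithm also satisfies $\Ex{\OPT-\ALG}\le(1-c)\Ex{\OPT}$ on random instances. In particular, we may let the items of a given value arrive as a Poisson process. Appendix~\ref{app:n} shows that knowing $n$ does not help.

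The difficulty with the first term is that $\OPT$ is also hurt by random fluctuations. We avoid estimating $\OPT$ from below, and instead improve the algorithm's own solution in many places.

\begin{lemma}\label{lem:sqrt}
$1-c(B,\gamma)=\Omega(1/\sqrt B)$.
\end{lemma}

\begin{proof}
Let \emph{high} items of value $2$ arrive at rate $B$ and \emph{low} items of value $1$ at rate $\sqrt B$. Consider the blocks $[3i,3i+1)$ contained in $[0,T]$. There are at least $T/4$ of them. For each block, let $G\ge0$ be the largest gain obtainable by changing the algorithm's selection inside this block while keeping it feasible. No unit interval meets two blocks, so $\OPT-\ALG$ is at least the sum of these gains. Since $\OPT\le2BM\le4BT$, it suffices to show $\Ex G=\Omega(\sqrt B)$ for each block.

Shift the block to $J=[0,1)$. Extend both Poisson processes to the whole line by points that the algorithm never sees. Let $\delta=1/200$. Call a process \emph{$\mu$-regular} on an interval if each subinterval $I$ contains $\mu|I|\pm\delta\sqrt B$ points. Put $B'=B-4\sqrt B$ and consider three events.
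\begin{itemize}
\item \emph{Past:} the low items are $\sqrt B$-regular on $[-1,\frac12)$. The high items are $B'$-regular on $[-1,0)$ and $B$-regular on $[0,\frac12)$.
\item \emph{Light future:} the low items are $\sqrt B$-regular on $[\frac12,2)$. The high items are $B'$-regular on $[\frac12,1)$ and on $[1,2)$.
\item \emph{Heavy future:} the same, except that the high items are $B$-regular on $[\frac12,1)$.
\end{itemize}
As $B\to\infty$, the conditions on the low items hold with probability tending to $1$. The counting process of the high items, centered and divided by $\sqrt B$, converges to Brownian motion, which stays in any given tube around a line through the origin with positive probability. So there are absolute constants $p>0$ and $B_0\ge\delta^{-2}$ such that each event has probability at least $p$ for $B\ge B_0$. Both future events are independent of everything up to time $\frac12$.

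Let $B\ge B_0$ and assume the past event. Let $a$ be the number of low items that the algorithm selects in $[0,\frac12)$.

Suppose that $a<\sqrt B/4$ and the future is light. A unit interval that meets $[0,\frac12)$ has at least half of its length outside $[0,\frac12)$. It therefore contains at most $B-2\sqrt B+\sqrt B+6\delta\sqrt B\le B$ items in total. We can add all rejected low items of $[0,\frac12)$, so $G\ge(\frac14-\delta)\sqrt B\ge\sqrt B/8$.

Suppose that $a\ge\sqrt B/4$ and the future is heavy. Replace the selection in $J$ by all high items of $J$ except the first $d$ and the last $d$, where $d=\lceil4\delta\sqrt B\rceil\le5\delta\sqrt B$. A unit interval $W$ meets $J$ in a prefix or a suffix. The high items in $W\cap J$ and all items in $W\setminus J$ number at most $B+4\delta\sqrt B$. Either $d$ of them have been left out, or no item of $W\cap J$ is selected. In both cases the constraint for $W$ holds. The new selection in $J$ has value at least $2(B-12\delta\sqrt B)$, and the old one had value at most $2B-a$. So again $G\ge\sqrt B/8$. Altogether, $\Ex G\ge p^2\sqrt B/8$.

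For $B<B_0$, use the following events instead. In the past event, $[-1,\frac12)$ contains exactly one item, a low one in $[0,\frac12)$. In the light future, $[\frac12,2)$ is empty. In the heavy future, it contains exactly $B$ items, all high and all in $[\frac12,1)$. Whatever the algorithm does with the low item, one of the futures gives $G\ge1$. The probabilities of these events are bounded below in terms of $B_0$.
\end{proof}

The second term is the cost of deciding by time $\eps$ how many slots to use $m+1$ times.

\begin{lemma}\label{lem:eps}
If $\eps\le1/2$, then $1-c(B,\gamma)\ge\dfrac{\gamma}{192\sqrt{1+\eps B}}-O\left(\dfrac1{\sqrt B}\right)$.
\end{lemma}

\begin{proof}
Here $m\ge1$. Let $\Delta=B/(4\sqrt{1+\eps B})$, $\mu_0=B/4$ and $\mu_1=\mu_0+\Delta\le B/2$. The instance has a very large number of items of value $1$. In addition, high items of value $3$ arrive at rate $\mu\in\{\mu_0,\mu_1\}$. Put $x_\mu=B-\mu(1-\eps)$.

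Offline, reserve $\lceil\mu\rceil$ slots for high items. By Lemma~\ref{lem:erlang} and~\eqref{eq:Er}, they serve $\mu T-O(\sqrt BT)$ high items in expectation. With probability close to $1$, each other slot can serve $m+1$ items of value $1$. Thus
\[
\Ex{\OPT}\ge3\mu T+(m+1)(B-\mu)-O(\sqrt BT)=mB+2\mu T+x_\mu-O(\sqrt BT)\enspace.
\]

Suppose the algorithm selects $X$ items in $[0,\eps)$. Then it selects at most $X+mB$ items in total and at most $B-X$ items in $[\eps,1)$. The number of high items in $[\eps,1)$ is independent of $X$ and has mean $B-x_\mu$. By Jensen's inequality, the expected number of rejected high items is at least $\Ex{(X-x_\mu)^+}$. So
\[
\Ex{\ALG}\le mB+\Ex X+2\mu T-2\,\Ex{(X-x_\mu)^+}=mB+2\mu T+x_\mu-\Ex{|X-x_\mu|}\enspace.
\]

The $\chi^2$-divergence between the two Poisson processes on $[0,\eps)$ is $\exp(\eps\Delta^2/\mu_0)-1\le e^{1/4}-1$. Hence the two laws of $X$ have total variation distance at most $1/2$. As $|x_{\mu_0}-x_{\mu_1}|\ge\Delta/2$, the two values of $\Ex{|X-x_\mu|}$ add up to at least $\Delta/4$. For one choice of $\mu$ we therefore have $\Ex{\OPT-\ALG}\ge\Delta/8-O(\sqrt BT)$. Divide by $6BT\ge\Ex{\OPT}$.
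\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $\eps>1/2$, the second term is $O(1/\sqrt B)$ and Lemma~\ref{lem:sqrt} suffices. Otherwise, add a sufficiently large constant multiple of the inequality in Lemma~\ref{lem:sqrt} to the one in Lemma~\ref{lem:eps}.
\end{proof}

\section{Future Work}

The exact constant for fixed $B\ge2$ remains open. By Theorem~\ref{thm:erlang} and Lemma~\ref{lem:two}, all limit points of $c(B,\gamma)$ as $\gamma\to0$ lie between $\rho_B$ and $B/(B+1)$. For $B=2$ this is the interval $[3/5,2/3]$. For large $B$, Lemma~\ref{lem:sqrt} rules out the upper end. Rates that depend on the number of free slots are a natural way to try to beat the lower end.

We have not treated the extensions of~\cite{KT} to packing constraints and to different lengths. With different lengths, the adversary can correlate durations with ranks, so Lemma~\ref{lem:levels} no longer describes the load. It would be interesting to know whether $\rho_B-o(1)$ is still achievable there.

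\appendix

\section{Proof of Lemma~\ref{lem:levels}}\label{app:levels}

Let $U$ be the set of items that arrive before time $t$. It is almost surely infinite. Given $U$, the arrival times of its items are independent and uniform on $[0,t)$. Their levels depend only on these times, on their order within $U$, and on their variables $u_i$. So the law of the point set $\{(\tau_i,y_i):\tau_i<t\}$ does not depend on $U$, and it is unchanged by conditioning on $\tau_j=t$.

Given $\tau_j=t$, the rank $r_j$ is a function of $U$. Hence $y_j$ is independent of $h(t)$, and $h(t)$ has its unconditional law. The conditional density of $y_j$ at $y$ is $t\cdot\Pr{r_j=\lceil ty\rceil\mid\tau_j=t}$. Now $\frac tT\Pr{r_j=r\mid\tau_j=t}$ is the probability that $j$ is the $r$-th best item to arrive by time $t$. Therefore
\[
\frac1T\sum_{j\le k}t\cdot\Pr{r_j=\lceil ty\rceil\mid\tau_j=t}=\Pr{N_k(t)\ge ty}\enspace.
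\]
Integrating over $y\in[0,\theta]$ gives $g_k(t,\theta)$. Integrating over the law of $h(t)$ and over $t$ proves the formula for $\ALG_k$. Letting $k\to\infty$ shows that the expected number of selections is $\Ex{\int_0^Th}$.

Finally, let $h$ be deterministic. Apply the last identity to $h$ multiplied by the indicator of an arbitrary predictable set. This shows that the selection times have compensator $\int_0^th$. By Watanabe's theorem~\cite{Bremaud}, a simple point process with a deterministic, continuous compensator is Poisson. \qed

\section{Missing Details from the Proof of Lemma~\ref{lem:pool}}\label{app:pool}

Let $\psi(u)=\Ex{(N(u)/u-\lambda-K)^+}$. The variable $N(u)$ has mean $\lambda u$, variance at most $\lambda u$, and fourth central moment at most $\lambda u+3\lambda^2u^2$. Using $(x-K)^+\le x^4/K^3$ for the last bound, we obtain
\[
\psi(u)\le\min\left\{\lambda,\ \sqrt{\frac\lambda u},\ \frac{\lambda u+3\lambda^2u^2}{K^3u^4}\right\}\enspace.
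\]
Put $u_0=\max\{1/K,\lambda/K^2\}$. The first bound (if $u_0=1/K$) or the second (otherwise) shows that the range $u\le u_0$ contributes at most $2\lambda/K$ to the integral. By the third bound, the remaining range contributes at most
\[
\frac\lambda{2K^3u_0^2}+\frac{3\lambda^2}{K^3u_0}\le\frac{7\lambda}{2K}\enspace.
\]
Hence $\int_0^q\psi\le6\lambda/K$. \qed

\section{Knowing the Number of Items}\label{app:n}

Suppose that for every $n$ there is an algorithm $\mathcal A_n$ that is $c$-competitive on instances with exactly $n$ items. Fix a small $\delta>0$. Let $\mathcal A_n'$ add $n$ simulated items of value zero to its input and follow $\mathcal A_n$ until time $(1-\delta)T$, stopping early if $n$ items have appeared. This algorithm does not need the size of its input.

Fix an instance with $n'$ items. The binomial distributions with $n$ and $n-n'$ trials and success probability $1-\delta$ have total variation distance $o(1)$ as $n\to\infty$. So, up to time $(1-\delta)T$, the simulation can be coupled, with probability $1-o(1)$, to a run of $\mathcal A_n$ on the instance padded to size $n$. Thus $\mathcal A_n'$ earns at least $c\,\Ex{\OPT}-\delta\sum_jv_j-o(1)$.

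For each ratio that they exclude, Lemmas~\ref{lem:two}, \ref{lem:sqrt} and~\ref{lem:eps} provide at most two distributions over instances, both of finite expected total value. On one of them, every algorithm misses this ratio by a fixed margin. By dominated convergence, taking $\delta$ small and then $n$ large shows that the same ratios are excluded when the number of items is known.

\end{document}
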